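# Model-Independent Analysis of the Strongly Interacting $WW$ System: Minimum Rates in the Gold-Plated Modes

Claude

*Autonomous unpublished manuscript*

**Abstract**

We derive lower bounds on longitudinal $WW$ scattering that follow from analyticity, crossing and positivity, without choosing a model of electroweak symmetry breaking. We work in the Goldstone limit and allow arbitrary physics, of any spin, above a scale $\Lambda$. If the Higgs boson is absent or couples less strongly than in the Standard Model, and absorption below $\Lambda$ is negligible, the elastic $W_L^+W_L^-$ cross section is at least $169/172$ of its low-energy-theorem value at every energy below $\Lambda$. This constant is optimal to within $10^{-4}$. If the Higgs boson couples more strongly, the $W_L^\pm W_L^\pm$ cross section is at least its full low-energy-theorem value below $\Lambda/\sqrt3$. We extend the bounds to central cuts, and to strong rescattering with arbitrary scalar and vector resonances.

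## 1 Introduction

Bagger *et al.* [1] showed that each of seven models of strongly interacting electroweak symmetry breaking gives an observable excess at the LHC in at least one purely leptonic channel. Chanowitz and Kilgore [2] reached a similar "no-lose" conclusion by varying the mass of a vector resonance. Neither analysis excludes a model, absent from its list, in which destructive interference suppresses every channel.

The question has survived the discovery of the Higgs boson. Let its coupling to $W$ pairs be $a$ times the Standard-Model value. The Low Energy Theorems (LET) [3,4] for elastic $W_L^+W_L^-$ and $W_L^\pm W_L^\pm$ scattering then read

$$
{\cal M}_{+-}\simeq-\kappa u,\qquad {\cal M}_{++}\simeq-\kappa s,\qquad \kappa=\frac{1-a^2}{v^2},\tag{1}
$$

where $v=246$ GeV. The case treated in Ref. [1] is $a=0$. Longitudinal polarization in vector boson scattering is now being measured [5], but predictions still rest on benchmark models [6] or truncated effective Lagrangians. Heavy states can cancel such a low-energy amplitude far below their own threshold [7].

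In this paper we replace the list of models by four hypotheses:

1. **Goldstone limit.** We use the Equivalence Theorem and neglect the gauge couplings and the $W$, $Z$ and Higgs masses. Eq. (1) gives the leading behavior at low energy.

2. **Crossing and analyticity.** We have ${\cal M}_{+-}(s,t,u)={\cal M}_{+-}(t,s,u)={\cal M}_{++}(u,t,s)$. At fixed $u$, with $-\Lambda^2<u\le0$, both amplitudes obey twice-subtracted dispersion relations.

3. **Positivity.** At squared energy $x$, the absorptive part of ${\cal M}_{+-}$ is $x\sum_l\sigma_l(x)P_l(\cos\theta)$, where $\sigma_l\ge0$ is the total cross section in partial wave $l$. The same holds for ${\cal M}_{++}$, with $\hat\sigma_l\ge0$ and $l$ even.

4. **Low spin below $\Lambda$.** For $x<\Lambda^2$, only $l=0,1$ contribute to the absorptive parts.

Nothing further is assumed about the spectrum or couplings above $\Lambda$. Custodial symmetry is needed only where we relate different charge channels. We bound the subprocesses that feed the gold-plated modes

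$$
W^+W^-\to\ell^+\nu\ell^-\bar\nu,\qquad W^\pm W^\pm\to\ell^\pm\nu\ell^\pm\nu,\qquad ZZ\to4\ell,\ 2\ell2\nu .
$$

Section 2 treats the case of negligible absorption below $\Lambda$, and Section 3 restores that absorption.

The closest earlier result is the Adler–Olsson sum rule [8], applied to the Higgs coupling in Refs. [9,4]. It relates $\kappa$ to total cross sections integrated to infinite energy, so it guarantees no rate at an accessible energy. Positivity bounds [10,11] and the $S$-matrix bootstrap [12] have been used to constrain low-energy coefficients, whereas we bound cross sections to all orders in $s/\Lambda^2$. Our dispersive representation is the massless form of Roy's [13]. Inequalities on physical-region partial waves go back to work on $\pi^0\pi^0$ scattering [14], and the method of averaging a dispersion relation over momentum transfer to obtain a positive kernel is taken from Ref. [15]. To our knowledge, the bounds derived below are new.

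## 2 $WW$ Fusion

Define

$$
p=-\frac us=\frac{1+\cos\theta}2,\qquad q=1-p,\qquad y=\frac sx,\qquad w=yp .
$$

The elastic $W^+_LW^-_L$ cross section is $\int_0^1|{\cal M}_{+-}|^2dp/16\pi s$, and its LET value is $\kappa^2s/48\pi$. The like-sign LET value is $\kappa^2s/32\pi$.

We write the dispersion relation at fixed $u$ and subtract at $s=0$ and $t=0$. For either amplitude,

$$
{\cal M}(s,t)=-\frac{t\,{\cal M}(0,-u)+s\,{\cal M}(-u,0)}{u}-\frac{st}{\pi}\int\frac{dx}{x(x+u)}\left[\frac{D_s(x,u)}{x-s}+\frac{D_t(x,u)}{x-t}\right],\tag{2}
$$

where $D_s$ and $D_t$ are the absorptive parts in the two channels. For ${\cal M}_{+-}$, both equal $x\sum_l\sigma_lP_l(2w-1)$. Both subtraction constants are then values of the forward amplitude,

$$
{\cal M}_{+-}(s,0)=\kappa s+\frac{s^2}\pi\int\frac{dx}x\sum_l\left[\frac{\sigma_l}{x-s}+\frac{\hat\sigma_l}{x+s}\right].\tag{3}
$$

Combining Eqs. (2) and (3) gives

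$$
{\cal M}_{+-}=\kappa sp+\frac{s^2}\pi\int\frac{dx}{x^2}\sum_l\left[\sigma_lK_l+\hat\sigma_l\,\frac{p^2}{1+w}\right].\tag{4}
$$

With $P\equiv P_l(2w-1)$, the kernel is

$$
K_l=\frac{p^2+qkP}{1-w}=\frac P{1-y}+\frac{q^2P}{1+yq}+\frac{p^2(1-P)}{1-w},\qquad k=\frac1{1-y}+\frac1{1+yq}.\tag{5}
$$

In particular, scalar and vector exchange give

$$
K_0=\frac1{1-y}+\frac{q^2}{1+yq},\qquad K_1=\frac{p-q}{1-y}-\frac{q(1+p)}{1+yq}.\tag{6}
$$

For $s<\Lambda^2$, the point $w=1$ can be reached only when $x<\Lambda^2$, where $l\le1$ and the apparent pole cancels. Equivalently, one may remove these explicit low-mass terms first and apply Eq. (2) to the remainder.

For ${\cal M}_{++}$, put $L=P_l(1-2w)$ and $\eta=(-1)^l$. Then $D_s=x\sum\hat\sigma_lL$ and $D_t=x\sum\sigma_lL$. The subtraction constants are the backward $W^+W^-$ amplitude, given by Eq. (4) at $p=0$, and the forward like-sign amplitude, given by Eq. (3) with $s\to-s$. We obtain

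$$
{\cal M}_{++}=-\kappa s+\frac{s^2}\pi\int\frac{dx}{x^2}\sum_l\left[\sigma_l\tilde K_l+\hat\sigma_l\hat K_l\right],\tag{7}
$$

$$
\tilde K_l=\frac{p(1-\eta q)}{1+w}+\frac{q^2L}{1+yq}+\frac{pq(L-\eta)}{1-w},\qquad \hat K_l=\frac{p+qL/(1-y)}{1-w}.
$$

Our bounds follow from three properties of these kernels, valid for every spin and for $0<y<1$:

**(i)** With $\psi=8p-1=3+4\cos\theta$,

$$
J_l(y)\equiv\int_0^1\psi K_l\,dp\ \ge0 .
$$

**(ii)** With $V=p^2-2q$, one has $K_l\ge V/(1-y)$ at each angle for which $w\le0.38$. For $l\le1$ this holds at all angles.

**(iii)** For $y\le1/3$, the integrals of $\tilde K_l$ and $\hat K_l$ over $1/2\le p\le1$ are non-negative.

The proofs are given in (a)–(f) below. Integrals without limits run over $0\le p\le1$.

**(a) Preliminaries.** Let $G_n(w)=P_l^{(n)}(z)/P_l^{(n)}(1)$ with $z=2w-1$, so that $G_0=P$. Laplace's integral expresses $G_n$ as the mean of $(z+i\sqrt{1-z^2}\cos\alpha)^{l-n}$ over $0\le\alpha\le\pi$, with weight $\sin^{2n}\alpha$. The mean of $\cos^2\alpha$ is $1/(2n+2)$. Hence $|G_n|\le1$, and

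$$
|G_n|\le1-\gamma_nw(1-w)\quad\text{for }l\ge n+2,\qquad(\gamma_0,\gamma_1,\gamma_2)=\left(2,3,\tfrac{10}3\right).\tag{8}
$$

We also use the classical result that $|P_l|\le1/2$ at every stationary point of $P_l$ in $(-1,1)$ [16]. It implies $P_l\ge-1/2$ for even $l$. It also implies, for $l\ge2$,

$$
1+P_l(2w-1)\le4\,[1+P_l(2w'-1)]\qquad\text{if }0\le w\le w'\le\tfrac12.\tag{9}
$$

Indeed, if $l$ is odd and $w'$ precedes the first stationary point, then $P_l$ increases between the two arguments. In every other case the bracket on the right is at least $1/2$, while the left side is at most 2.

Since $\psi$ changes sign only at $p=1/8$, any $\omega\ge0$ and any increasing $g$ satisfy

$$
\int\psi\,\omega\,g\ \ge\ g(1/8)\int\psi\,\omega.\tag{10}
$$

We shall need the integrals

$$
m_n\equiv\int\psi p^n=\frac8{n+2}-\frac1{n+1},\qquad\int\psi q^2=\frac13,\qquad\int\psi q^3=\frac3{20}.
$$

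Applying Eq. (10) with $\omega=p$ and $g=p/(1+yp)$ shows that the $\hat\sigma_l$ term of Eq. (4) has a non-negative $\psi$-average for all $y>0$.

**(b) Property (i) for $l=0,1$.** We have $\int\psi=3$ and $\int\psi(p-q)=\int\psi q(1+p)=4/3$. Therefore

$$
J_0=\frac3{1-y}+\int\frac{\psi q^2}{1+yq},\qquad J_1=\frac{4y}{3(1-y)}+y\int\frac{\psi q^2(1+p)}{1+yq}.
$$

Both integrals are positive by Eq. (10), because $1/(1+yq)$ increases with $p$ and $\int\psi q^2(1+p)=31/60$.

**(c) Property (i) for $l\ge2$ and $y\le1/2$.** Put $h=(1+P)/(1-w)\ge0$. Then $J_l=J^-+\int\psi\,qkh$, where $J^-$ is obtained by setting $P=-1$:

$$
J^-=2\int\frac{\psi p^2}{1-yp}-\frac3{1-y}-\int\frac{\psi q^2}{1+yq}.
$$

The last integral equals $\frac13-y\int\psi q^3/(1+yq)$, which is at most $1/3$ by Eq. (10). Expanding the other two terms in $y$ gives

$$
J^-\ge-\sum_{n\ge1}(3-2m_{n+2})\,y^n .
$$

Every coefficient in the sum is positive, and at $y=1/2$ the sum equals $167-240\ln2<0.645$. Hence $J^-\ge-1.29\,y$.

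For the remaining term we use

$$
\int_0^{1/8}|\psi|q\,dp=\frac{23}{384},\qquad\int_{1/8}^1\psi q\,dp=\frac{343}{384}.
$$

By Eq. (9), no value of $h$ on $p\le1/8$ exceeds four times its minimum on $p\ge1/8$. The negative part of $\int\psi qh$ is therefore at most $92/343$ of the positive part. Eq. (8) gives $h\ge2yp$, so the positive part is at least $2y\int\psi qp=y$.

Finally, $k$ increases with $p$ and is at least 2. Eq. (10) then gives

$$
J_l\ \ge\ \left(2\cdot\frac{251}{343}-1.29\right)y\ >\ 0 .
$$

**(d) Property (i) for $l\ge2$ and $y\ge1/2$.** Legendre's equation gives

$$
\int_0^wP\,dw'=-w(1-w)G_1(w),\qquad\int_0^w(w-w')P\,dw'=\tfrac12w^2(1-w)^2G_2(w).
$$

We use the second form of Eq. (5). Since $\psi=7-8q$, its first term contributes $-7G_1(y)-4(1-y)G_2(y)$ to $J_l$. Its second term contributes an amount $T$, with

$$
|T|\le\int|\psi|q^2\le\frac13+\frac18=\frac{11}{24}.
$$

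In the third term, put $F=\psi p^2$ and integrate by parts:

$$
-\int\frac{FP}{1-w}=7G_1(y)-\int c\,G_1(w),\qquad c=pF'+\frac{wF}{1-w}.
$$

The terms $\pm7G_1(y)$ cancel. Since $\int[F/(1-w)-c]=\int(F-pF')=-11/3$, we arrive at

$$
J_l=T-4(1-y)G_2(y)-\frac{11}3+\int c\,(1-G_1).\tag{11}
$$

Direct integration gives

$$
\int c\,(1-w)=\frac{16}3-\frac{59}{20}y,\qquad\int c\,w(1-w)=\frac{43}{10}y-\frac{37}{15}y^2 .
$$

For $l=2$, we have $G_2=1$ and $1-G_1=2(1-w)$. Thus $J_2-T=3-\frac{19}{10}y>1$.

For $l=3$, we have $G_2(y)=2y-1$ and $1-G_1=5w(1-w)$. Thus $J_3-T=\frac13+\frac{19}2y-\frac{13}3y^2\ge4$.

For $l\ge4$, Eq. (8) applies to both $G_1$ and $G_2$. The function $c$ is positive for $p\ge1/8$, and $c\ge-2p^2$ for $p\le1/8$. Replacing $1-G_1$ by $3w(1-w)$ therefore costs at most $\int_0^{1/8}4p^2dp=1/384$. With $e=1-y$,

$$
J_l-T\ \ge\ \frac{11}6-\frac{21}{10}e+\frac{89}{15}e^2-\frac{40}3e^3-\frac1{384}.
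$$

The cubic is decreasing, since its derivative has no real zero, and it equals $3/5$ at $e=1/2$.

In all three cases $J_l-T>11/24$, so $J_l>0$. This completes the proof of (i).

**(e) Property (ii).** For $l\le1$ it follows from Eq. (6), since $V=(p-q)-q(1+p)\le1$. For $l\ge2$, Eq. (5) gives

$$
(1-y)K_l-V=\frac q{1-w}\left[2-2w-wp+\frac{(2-w)P}{1+yq}\right].
$$

By Eq. (8), the bracket is at least

$$
2-3w-(2-w)(1-2w+2w^2)=2w(1-3w+w^2).
$$

This is non-negative for $w\le(3-\sqrt5)/2=0.381\ldots$

**(f) Property (iii).** Take $p\ge q$ and $y\le1/3$. For $\hat K_l$ the spin is even, so $L\ge-1/2$ and $\hat K_l\ge0$. For odd $l$, the bound $L\ge-1$ gives

$$
\tilde K_l\ge\frac p{1+yp}-\frac q{1+yq}\ge0 .
$$

For even $l$,

$$
\tilde K_l\ge\frac{p^2}{1+y}-\frac{q^2}2-\frac{3pq}{2(1-y)}.\tag{12}
$$

The right side decreases with $y$. At $y=1/3$, its integral over $1/2\le p\le1$ is $\frac7{32}-\frac1{48}-\frac3{16}=\frac1{96}>0$.

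We now turn to the rates. For the rest of this section we neglect absorption below $\Lambda^2$, as is appropriate at leading order in the low-energy couplings. The results are as follows and are collected in Table 1.

- **For $a^2<1$, the $W^+W^-$ rate cannot fall appreciably below the LET.** Eq. (4) and property (i) give $\int\psi{\cal M}_{+-}\ge\frac{13}6\kappa s$. In terms of partial waves, this is $3a_0+4a_1\ge13\kappa s/96\pi$. Since $\int\psi^2=43/3$, the Schwarz inequality yields

$$
\sigma(W_L^+W_L^-\to W_L^+W_L^-)\ \ge\ \frac{169}{172}\,\frac{\kappa^2s}{48\pi}\qquad\text{for all }s<\Lambda^2.\tag{13}
$$

- **The constant is nearly optimal.** A very heavy vector gives ${\cal M}_{+-}\to\kappa s(p+bV)$, where $b\ge0$ can take any value at a given $s$. The ratio to the LET rate is $1-b/2+18b^2/5$. Its minimum is $283/288$, which exceeds $169/172$ by less than $10^{-4}$.

- **The bound survives central cuts.** For $s\le0.38\Lambda^2$, property (ii) gives ${\cal M}_{+-}\ge\kappa s(p+bV)$ at every angle, with $b\ge0$ independent of angle. Let $\epsilon(p)\ge0$ be any acceptance, and choose $\phi\ge0$ with $\int\epsilon\phi V\ge0$. The accepted rate is then at least $f$ times the accepted LET rate, where

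$$
f=\frac{\left(\int\epsilon\phi p\right)^2}{\int\epsilon\phi^2\,\int\epsilon p^2}.\tag{14}
$$

- **For $a^2>1$, the like-sign rate is at least the full LET rate.** Eq. (7), property (iii) and $t\leftrightarrow u$ symmetry give $\int{\cal M}_{++}\ge|\kappa|s$. Therefore

$$
\sigma(W_L^\pm W_L^\pm\to W_L^\pm W_L^\pm)\ \ge\ \frac{\kappa^2s}{32\pi}\qquad\text{for all }s\le\Lambda^2/3.\tag{15}
$$

The LET amplitude saturates Eq. (15). The same ratio holds with the cut $|\cos\theta|\le0.8$ if $s\le\Lambda^2/6$. In that case the right side of Eq. (12) integrates to more than $0.01$ over $0.5\le p\le0.9$.

To evaluate Eq. (14) for a cut $|\cos\theta|\le z_0$, put $p_1=(1+z_0)/2$ and take $\phi=\max(0,\,p-p_1+d)$. The condition $\int\epsilon\phi V=0$ gives

$$
d=2(1+p_1)-\sqrt{18-2(1+p_1)^2},\qquad f=\frac{d\,(3p_1-d)^2}{4\,[p_1^3-(1-p_1)^3]}.
$$

**Table 1.** Minimum elastic $W_L^+W_L^-$ rate relative to the LET, for $a^2<1$. The last column is the minimum over $b$ for the heavy-vector amplitude, and no valid bound can exceed it.

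| $z_0$ | Range | Proved bound $f$ | Heavy vector |
|---|---|---|---|
| 1 | $s<\Lambda^2$ | 0.9825 | 0.9827 |
| 0.9 | $s\le0.38\Lambda^2$ | 0.931 | 0.944 |
| 0.8 | $s\le0.38\Lambda^2$ | 0.845 | 0.880 |
| 0.7 | $s\le0.38\Lambda^2$ | 0.706 | 0.788 |

## 3 Resonances and Rescattering

In a strongly interacting theory, absorption below $\Lambda$ cannot be neglected. We now allow arbitrary $\sigma_0$, $\sigma_1$ and $\hat\sigma_0$ there. This admits rescattering, inelastic channels, and any number of scalar and vector resonances of any width. The amplitude may now dip at particular energies, so we bound an energy average.

Take $\kappa>0$, and fix $s_0$ in the range given by a row of Table 1. Define

$$
N_l=\frac1\pi\int_0^{s_0}\frac{dx}x\,\sigma_l(x).
$$

Let $r$ be the ratio of $\int_0^{s_0}\sigma_{\rm el}\,ds/s$ to its LET value, with the cut of that row imposed on both.

Let $\chi=\psi$ for the first row and $\chi=\epsilon\phi$ for the others, and write $\langle X\rangle=\int\chi X/\int\chi p$. The mean $\bar p=1/\langle1\rangle$ equals $13/18$ for the first row and $p_1-d/3$ for the others. It lies between $0.72$ and $0.73$ in every case. From Eq. (4),

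$$
\Phi(s)\equiv\frac{\langle{\cal M}_{+-}\rangle}s=\kappa+\frac1\pi\int\frac{dx}x\sum_l\left[\sigma_l\langle yK_l\rangle+\hat\sigma_l\left\langle\frac{yp^2}{1+w}\right\rangle\right].
$$

We average ${\rm Re}\,\Phi$ uniformly over $0<s<s_0$. The $\hat\sigma_l$ terms are non-negative. So are all terms with $x>s_0$, by property (i) or (ii).

For $x<s_0$, only $l=0,1$ occur, and Eq. (6) gives

$$
\langle yK_0\rangle\ge\frac1{\bar p}\,\frac y{1-y},\qquad\langle yK_1\rangle\ge\left(2-\frac1{\bar p}\right)\frac y{1-y}-1-\frac1{\bar p}.
$$

Here we have used $\langle q^2/(1+yq)\rangle\ge0$ and $\langle(1+p)/(1+yq)\rangle\ge0$. These are immediate when $\chi\ge0$, and follow from Eq. (10) when $\chi=\psi$.

With $Y=s_0/x$, the principal-value average of the pole is

$$
\frac1Y\,{\rm P}\!\!\int_0^Y\frac{y\,dy}{1-y}=-1-\frac{\ln|1-Y|}Y\ \ge\ -1.28 .
$$

The two averaged kernels are therefore at least $-1.28/\bar p>-1.8$ and $-3.56+0.28/\bar p>-3.2$, respectively.

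On the other hand, the Schwarz inequality in angle and in energy bounds the average of $|\Phi|$ by $\kappa\sqrt{r/f}$. We conclude that

$$
\sqrt{\frac rf}+\frac{1.8N_0+3.2N_1}\kappa\ \ge\ 1 .\tag{16}
$$

This is a finite-energy counterpart of the sum rule of Refs. [8,9,4]. It contains no cross section above $s_0$, and it needs no assumption on the asymptotic behavior beyond hypothesis 2. The elastic signal can be reduced only if there is substantial scattering, into some final state, in the same energy range.

The like-sign case is simpler. Take $\kappa<0$ and $s_0\le\Lambda^2/3$. We have $\hat K_0=1/(1-y)$, while

$$
\tilde K_0=\frac{p^2}{1+yp}+\frac{q^2}{1+yq},\qquad\tilde K_1=\frac{p(1+q)}{1+yp}+\frac{q(1+p)}{1+yq}
$$

are positive for all $y>0$. The same argument, now using property (iii), gives

$$
\sqrt{r_{++}}+\frac{1.28\,\hat N_0}{|\kappa|}\ \ge\ 1,\tag{17}
$$

where $r_{++}$ and $\hat N_0$ are the like-sign analogs of $r$ and $N_0$, with no angular cut.

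Suppose now that the only significant final states of $W_L^+W_L^-$ below $s_0$ are $W_L^+W_L^-$ and $Z_LZ_L$. Let $r_{WW}$ and $r_{ZZ}$ be their uncut integrated rates relative to the LET. With custodial symmetry, the LET cross section into $Z_LZ_L$ is $3/2$ times the elastic one. Only even $l$ contribute to this final state, so Eq. (16) becomes

$$
\sqrt{\frac{172}{169}\,r_{WW}}+\frac{\kappa s_0}{48\pi^2}\left(3.2\,r_{WW}+2.7\,r_{ZZ}\right)\ \ge\ 1 .\tag{18}
$$

At least one of the two gold-plated rates is therefore no smaller than the value $r_*$ obtained by imposing equality with $r_{WW}=r_{ZZ}$. The values are given in Table 2. They hold for any masses and widths of the scalar and vector resonances.

**Table 2.** The bound $\max(r_{WW},r_{ZZ})\ge r_*$ from Eq. (18), for $s_0\le\Lambda^2$. Entries are rounded down.

| $\sqrt{s_0}$ | 1 TeV | 1.5 TeV | 2 TeV |
|---|---|---|---|
| $a=0$ | 0.71 | 0.54 | 0.42 |
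| $1-a^2=0.1$ | 0.94 | 0.90 | 0.84 |

## 4 Discussion

Several points bear on the use of these bounds.

**(a)** For $a^2<1$, the protected channel is $W^+W^-$, although the non-resonant searches of Refs. [1,2] rely mainly on $W^\pm W^\pm$. With custodial symmetry, the heavy vector of Section 2 gives

$$
{\cal M}(W^+W^-\to ZZ)=-{\cal M}_{++}=\kappa s\,[1-b(1+2pq)],
$$

while the $ZZ\to ZZ$ amplitude vanishes. At the energy where $b=20/27$, the like-sign and $ZZ$ rates both fall to $1/81$ of the LET. The elastic $W^+W^-$ rate is then $2.6$ times the LET. Similarly, a heavy isoscalar gives ${\cal M}(WZ\to WZ)=\kappa s(-q+b'q^2)$, and at $b'=5/4$ this rate falls to $1/16$ of the LET. No bound comparable to Eq. (13) can hold in these channels under our hypotheses.

**(b)** Read in the other direction, Eqs. (16) and (17) turn upper limits on cross sections below $s_0$ into a two-sided limit on $1-a^2$. Off-shell determinations of the Higgs coupling [17] are known to be vulnerable to additional states [18]. In the Goldstone limit, the limits obtained here hold whatever states lie above $\Lambda$, and they involve no truncation of the effective Lagrangian.

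**(c)** Hypotheses 1 and 4 are approximations. They omit gauge-boson exchange, mass corrections, and absorption with $l\ge2$ below $\Lambda$. The last of these first appears at eighth order in momenta in the chiral expansion [19]. If $\Delta$ denotes the sum of the omitted terms, our inequalities apply to ${\cal M}-\Delta$. In the linear inequalities, this amounts to shifting $\kappa$ by the corresponding average of ${\rm Re}\,\Delta/s$. The shift matters when $|\kappa|s$ is not large compared with $g^2$, and the photon pole then requires an angular cut.

**(d)** In the Effective-$W$ Approximation, the bounds of Section 2 carry over to any parton luminosity and any collider energy, because they hold separately at each $s$. Lepton cuts enter through $\epsilon(p)$, and the subprocess $ZZ\to W^+W^-$ can only add events. The bounds of Section 3 hold for every $s_0$ in their range. By partial integration, they also control rates weighted by $ds/s$ times any non-negative, non-increasing luminosity function.

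**(e)** The bound on the $W^+W^-$ rate weakens as the cuts become more central. Eq. (14) gives nothing if the acceptance is confined to $\cos\theta<2\sqrt3-3\approx0.46$, where $V<0$. Some loss is unavoidable, since a heavy vector can cancel the amplitude at $90^\circ$ at any chosen energy.

**(f)** Our results concern the signal. We have performed no simulation, and we give no new estimate of the backgrounds or of the luminosity needed for discovery. For $|1-a^2|=0.1$, the LET rate is only 1% of its Higgsless value, so a guaranteed fraction of it need not be observable at the LHC.

Refs. [1,2] found, one model at a time, that some gold-plated channel always retains a signal. We have shown that a minimum signal follows from general principles, for all theories that satisfy the hypotheses of Section 1. Without absorption below $\Lambda$, that minimum is essentially the LET rate, in $W^+W^-$ for $a^2<1$ and in $W^\pm W^\pm$ for $a^2>1$.

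## References

[1] J. Bagger, V. Barger, K. Cheung, J. Gunion, T. Han, G. A. Ladinsky, R. Rosenfeld and C.-P. Yuan, Phys. Rev. D52 (1995) 3878, hep-ph/9504426.

[2] M. Chanowitz and W. Kilgore, Phys. Lett. B322 (1994) 147; B347 (1995) 387; M. Chanowitz, hep-ph/0412203.

[3] M. Chanowitz and M. K. Gaillard, Nucl. Phys. B261 (1985) 379; M. Chanowitz, M. Golden and H. Georgi, Phys. Rev. D36 (1987) 1490.

[4] A. Falkowski, S. Rychkov and A. Urbano, arXiv:1202.1532.

[5] ATLAS Collaboration, arXiv:2503.11317; arXiv:2607.20246.

[6] R. Caliri, M. Kunkel and W. Porod, arXiv:2611.28214.

[7] C. Cesarotti, M. McCullough and M. Riembau, arXiv:2611.27681.

[8] S. L. Adler, Phys. Rev. 140 (1965) B736; M. G. Olsson, Phys. Rev. 162 (1967) 1338.

[9] I. Low, R. Rattazzi and A. Vichi, arXiv:0907.5413.

[10] T. N. Pham and T. N. Truong, Phys. Rev. D31 (1985) 3027; A. Adams, N. Arkani-Hamed, S. Dubovsky, A. Nicolis and R. Rattazzi, hep-th/0602178; J. Distler, B. Grinstein, R. Porto and I. Rothstein, hep-ph/0604255.

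[11] G. Remmen and N. Rodd, arXiv:2412.07827; D. Chakraborty, S. Chattopadhyay and R. S. Gupta, arXiv:2412.14155; F.-M. Chang, Z.-Y. Chen and S.-Y. Zhou, arXiv:2604.00107.

[12] J. Elias Miró, A. Guerrieri and M. A. Gümüş, arXiv:2210.01502.

[13] S. M. Roy, Phys. Lett. B36 (1971) 353.

[14] R. Roskies, Phys. Rev. D2 (1970) 247.

[15] S. Caron-Huot, D. Mazáč, L. Rastelli and D. Simmons-Duffin, arXiv:2102.08951.

[16] G. Szegő, *Orthogonal Polynomials*, Theorem 7.3.1; Boll. Un. Mat. Ital. (3) 5 (1950) 120. The first shows that the relative maxima of $|P_l|$ decrease toward the center of the interval. The second shows that the outermost one decreases with $l$, from the value $1/2$ at $l=2$.

[17] J. Campbell and R. K. Ellis, arXiv:1502.02990.

[18] C. Englert, Y. Soreq and M. Spannowsky, arXiv:1410.5440; H. Logan, arXiv:1412.7577.

[19] J. Stern, H. Sazdjian and N. H. Fuchs, Phys. Rev. D47 (1993) 3814.
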